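\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\title{Initial ideals and sharp degree bounds for quadratic modules}
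\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vinzant showed that a quadratic module is stable, with a linear degree bound, if its generators cannot cancel modulo a real radical initial ideal. We replace this hypothesis by a necessary and sufficient condition for a linear bound, assuming that the semialgebraic set is Zariski dense in a variety whose components have dimension at least two. When the condition fails, every degree bound is at least cubic. On surfaces the same condition characterizes stability itself. In higher dimensions it does not: we extend Vinzant's theorem to a criterion with $k$ rounds of initial ideals that gives the bound $O(d^{3^{k-1}})$, and we show that this exponent is attained for every $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The terms in a weighted sum of squares can have much larger degree than the sum. A quadratic module is called stable when this excess can be bounded. Membership in a stable module is decided by one semidefinite program, and stability is a basic obstruction to solving the moment problem \cite{PS,Sch}. Vinzant \cite{V} showed that stability can be read off from a single initial ideal. Here we ask how far her condition is from being necessary.

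We give three answers. In Section \ref{sec:weights} we weaken the condition by letting generators of different parity use different initial ideals. The degree bounds are then polynomial instead of linear. In Section \ref{sec:linear} we characterize the modules that have a linear bound, and prove that the optimal bound is either linear or at least cubic. An example in $\R^3$ has exactly cubic growth, and its relatives show that all the exponents of Section \ref{sec:weights} are sharp. In Section \ref{sec:surfaces} we obtain a full converse on surfaces, where every stable module has a linear bound. Section \ref{sec:previous} compares these results with earlier criteria and says what remains open.

We now fix notation. Let $I\subset\R[\underline x]=\R[x_1,\dots,x_n]$ be an ideal and let $A=\R[\underline x]/I$. The degree of an element of $A$ is the least degree of a representative. Let $\Sigma$ be the set of sums of squares in $A$. Given polynomials $g_1,\dots,g_s$, put $g_0=1$ and $M=g_0\Sigma+\dots+g_s\Sigma$. A \textbf{representation} of $f\in M$ is an identity $f=\sum_{i,j}g_iy_{ij}^2$ in $A$, and its degree is $\max\deg y_{ij}$.

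\begin{definition}
Let $\ell(d)$ be the least number such that every $f\in M$ of degree at most $d$ has \emph{some} representation of degree at most $\ell(d)$. Let $L(d)$ be the least number that bounds the degrees of \emph{all} representations of all such $f$. Thus $\ell(d)\le L(d)\le\infty$. We call $M$ \textbf{stable} if $\ell(d)$ is finite for all $d$.
\end{definition}

This is equivalent to stability of the preimage $QM(g_1,\dots,g_s;I)$ of $M$ in $\R[\underline x]$, see \cite[\S4.1]{M}. For $w\in\R^n$, we write $\deg_w$ for the weighted degree, $\In_w(f)$ for the sum of the terms of $f$ of largest $w$-degree, and $\In_w(I)$ for the initial ideal.

A finite family $(h_i)$ is \textbf{anisotropic} modulo an ideal $J$ if $\sum h_iy_{ij}^2\in J$ forces all $y_{ij}\in J$. Following \cite{V}, we call $g_1,\dots,g_s$ a \textbf{QM-basis} if $(g_0,\dots,g_s)$ is anisotropic modulo $I$. This implies that $I$ is real radical. We call them a \textbf{PO-basis} if $I$ is real radical and the real points where all $g_i>0$ are Zariski dense in the variety of $I$. Every PO-basis is a QM-basis. For $s=0$ both conditions say that $I$ is real radical. Our starting point is the following result.

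\begin{thm}[{\cite[Thm.~3.3]{V}}]\label{vinzant}
If $(\In_wg_0,\dots,\In_wg_s)$ is anisotropic modulo $\In_w(I)$ for some $w\in(\R_{>0})^n$, then $M$ is stable and $\ell(d)=O(d)$.
\end{thm}

The letters $C$, $C'$ and $c$, when used for constants, denote positive numbers independent of $d$.

\section{Stability from several initial ideals}\label{sec:weights}

Fix a term order and a Gr\"obner basis $\G$ of $I$. Let $\sigma$ be the cone of all $w\in\R^n$ such that the leading monomial of each element of $\G$ has the largest $w$-degree among its terms. This cone contains a positive vector \cite{St}, and it equals $\R^n$ if $I=0$. We build up, in rounds, a cone of weights whose degrees can be bounded.

\begin{definition}
Put $\B_0=(\R_{\le0})^n$. Given $\B_k$, let $U_k$ be the span of the integer vectors in $\B_k\cap-\B_k$. A vector $u\in U_k\cap\sigma$ has a value group $\Gamma=u\cdot\Z^n$, and it divides the generators into \textbf{sectors}
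\[S_c=\{\,i\in\{0,\dots,s\}\;:\;\deg_u(g_i)\in c\,\},\qquad c\in\Gamma/2\Gamma.\]
Call $w\in\sigma$ \textbf{$k$-admissible} if, for some such $u$ and for every $c$, there is $w_c\in\sigma\cap(w+U_k)$ such that $(\In_{w_c}\In_ug_i)_{i\in S_c}$ is anisotropic modulo $\In_{w_c}\In_u(I)$. Let $\B_{k+1}$ be the convex cone generated by $\B_k$ and the $k$-admissible vectors.
\end{definition}

\begin{thm}\label{rounds}
If $\B_k$ contains a vector of $(\R_{>0})^n$, then $M$ is stable and $L(d)=O(d^{3^{k-1}})$.
\end{thm}

Since $U_0=0$, a vector $w\in\sigma$ is $0$-admissible when $(\In_wg_i)_i$ is anisotropic modulo $\In_w(I)$. So Theorem \ref{vinzant} is the case of one round and one weight, for a term order refining $w$. One round with several weights and $I=0$ gives Netzer's criterion \cite[Thm.~5.4]{N}. From the second round on, no single weight has to work for all the generators.

\begin{lemma}\label{normal}
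For $u,w\in\sigma$, no nonzero polynomial in normal form lies in $\In_w\In_u(I)$.
\end{lemma}

\begin{proof}
We may assume that the polynomial is homogeneous for $u$ and $w$. It then equals $\In_w\In_u(f)$ for some $f\in I$. Reducing the other terms of $f$ by $\G$ only creates terms on which $(\deg_u,\deg_w)$ is lexicographically smaller. So the normal form of $f$ is nonzero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rounds}]
Let $f=\sum g_iy_{ij}^2$ in $A$ with $\deg f\le d$. Put $f$ and the $y_{ij}$ in normal form. Since $\sigma$ contains a positive vector, $f$ still has degree $O(d)$. Consider the exponents $b+a+a'$, where $b$ occurs in $g_i$ and $a,a'$ occur in $y_{ij}$. Let $\Omega$ consist of these and of all exponents obtained from them by reduction steps with $\G$. Put $R_0=1$ and $R_k=d^{3^{k-1}}$ for $k\ge1$. We show by induction that
\begin{equation}\label{eq:claim}
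w\cdot\alpha\le C_wR_k\qquad\text{for all }w\in\B_k\text{ and }\alpha\in\Omega.
\end{equation}
For a positive $w$ this gives the theorem. The case $k=0$ is trivial.

Let $w$ be $k$-admissible, with data $u$ and $w_c$, and write $R=R_k$. Let $\pi(\alpha)\in\Z^p$ be the coordinates of $u\cdot\alpha$ in a basis of $\Gamma$, and let $c(\alpha)$ be the class of $u\cdot\alpha$ modulo $2\Gamma$. The rows of $\pi$ lie in $U_k$, because $U_k$ is a rational subspace containing $u$. By induction, $\pi(\alpha)$, $u\cdot\alpha$ and $(w_c-w)\cdot\alpha$ are $O(R)$ on $\Omega$. Define
\[\Phi(\alpha)=w_{c(\alpha)}\cdot\alpha+\lambda|\pi(\alpha)|^2+\lambda'\,u\cdot\alpha,\qquad \lambda=CR,\quad\lambda'=C'R^2.\]
If $C$ is large, and $C'$ is large compared to $C$, then $\Phi$ has two properties.
\begin{enumerate}
\item We have $\frac12\big(\Phi(b+2a)+\Phi(b+2a')\big)-\Phi(b+a+a')=\lambda|\pi(a-a')|^2+O(R)$. This is positive if $\pi(a)\ne\pi(a')$, and the left side is zero otherwise.
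\item Let $\alpha,\alpha+\delta\in\Omega$, where $\delta$ is a difference of two exponents of some $g_i$ or of an element of $\G$. If $u\cdot\delta<0$, then $\Phi(\alpha+\delta)<\Phi(\alpha)$. If $u\cdot\delta=0$, then $\Phi(\alpha+\delta)-\Phi(\alpha)=w_{c(\alpha)}\cdot\delta$.
\end{enumerate}
By (2), reduction never increases $\Phi$. So the maximum $\Phi^*$ of $\Phi$ on $\Omega$ is attained at some $b+a+a'$. Fix the $u$-degree of one such exponent and let $c$ be its class. For every maximizing triple of this $u$-degree, (1) and (2) show that $\pi(a)=\pi(a')$, that $i\in S_c$, and that $b$ occurs in $\In_{w_c}\In_ug_i$. Hence the terms of $\sum g_iy_{ij}^2$ with this $u$-degree and with $\Phi=\Phi^*$ add up to
\[\sum_{i\in S_c}\sum_j(\In_{w_c}\In_ug_i)\,\tilde y_{ij}^{\,2}.\]
Here each $\tilde y_{ij}$ is zero or is the $w_c$-initial form of a $u$-homogeneous component of $y_{ij}$, and not all are zero. By Lemma \ref{normal} and anisotropy, this sum is not in $\In_{w_c}\In_u(I)$. By (2), reduction changes it only by elements of that ideal. So $f$ has an exponent with $\Phi=\Phi^*$, and $\Phi^*=O(d+R^3)$. Since $w\cdot\alpha=\Phi(\alpha)+O(R^3)$ on $\Omega$, we get \eqref{eq:claim} for $k+1$.
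\end{proof}

\section{Linear degree bounds}\label{sec:linear}

In this section $g_1,\dots,g_s$ form a QM-basis. Let $V$ be an irreducible component of the variety of $I$, with real function field $F$. The hypothesis of Theorem \ref{vinzant} has the following coordinate-free form.

\begin{definition}
A valuation $v$ of $F$ is \textbf{compatible} if $v(\sum g_iy_{ij}^2)=\min v(g_iy_{ij}^2)$ for all $y_{ij}\in F$. Equivalently, the initial forms of $g_0,\dots,g_s$ are anisotropic in the graded ring of $v$.
\end{definition}

Choose a smooth projective $\R$-variety $X$ with a birational morphism to the projective closure of $V$, and let $X^\circ$ be the preimage of $V$. By resolution of singularities, we may assume that the boundary $X\setminus X^\circ$ and the divisors of the $g_i$ are supported on a simple normal crossings divisor $G$. Write the reduced boundary as $D+E$, where $D$ consists of the components whose valuations are compatible. The \textbf{movable cone} of $X$ is the closed cone in $N^1(X)_\R$ generated by the classes of linear systems without fixed components.

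\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $L(d)=O(d)$.
\item[\rm(b)] There are compatible divisorial valuations $v_1,\dots,v_m$, on the function fields of the components, such that $\deg f\le C\max\{1,-v_1(f),\dots,-v_m(f)\}$ for all $f\in A$.
\item[\rm(c)] For every component $V$, no nonzero effective $\R$-divisor supported on $E$ has its class in the movable cone.
\end{enumerate}
If they fail, then $L(d)\ge cd^3$ for large $d$.

Suppose in addition that $g_1,\dots,g_s$ form a PO-basis and that all components have dimension at least two. Then {\rm(a)--(c)} are equivalent to $\ell(d)=O(d)$, and if they fail, then $\ell(d)\ge cd^3$ for large $d$.
\end{thm}

The lower bounds come from two lemmas, neither of which involves $X$. The first produces squares of degree about $d^3$ inside an element of degree about $d$. The second turns these into an element of $M$ with no representation of small degree.

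Write $f\le f'$ if $f'-f\in M$. Write $f\lesssim f'$ if $f\le\lambda f'$ for some real $\lambda>0$, which may depend on $d$. Such inequalities can be multiplied by elements of $\Sigma$. Let
\[\W_d=\{y\in A\;:\;y^2\le\tau\text{ for some }\tau\in A\text{ with }\deg\tau\le d\}.\]
This is a vector space, its elements have degree at most $L(d)$, and multiplication by an element of degree $e$ maps it into $\W_{d+2e}$.

\begin{lemma}\label{diffusion}
Let $\beta_0,\dots,\beta_r\in\Sigma$ and $\gamma_1,\dots,\gamma_r\in\{g_0,\dots,g_s\}$, with $r\geq1$, satisfy $\gamma_j\beta_j\le\gamma_j\beta_{j-1}$ for all $j$ and $\beta_0\lesssim\beta_r$. Let $d$ be a power of $2$, and let $\nu(0),\dots,\nu(d^3)\in\Sigma$ satisfy
\[{\rm(i)}\ \nu(t-1)\lesssim\nu(t),\qquad{\rm(ii)}\ \beta_0\nu(t)\lesssim\beta_r\nu(t-1),\qquad{\rm(iii)}\ \nu(0)\nu(t+t')\lesssim\nu(t)\nu(t').\]
Put $\omega=\beta_r\nu(0)\prod\gamma_j^2$. Then $\omega^{Cd}\nu(d^3)\le\tau$, where $\tau$ is a polynomial of degree at most $C'd$ in $\beta_r,\nu(0),\nu(1)$ and the $\gamma_j^2$. The integers $C,C'$ depend only on $r$.
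\end{lemma}

\begin{proof}
For $Y,Y'\in\Sigma$, write $Y\prec_eY'$ if $mY\le\tau Y'$ for a monomial $m$ and a polynomial $\tau$ with nonnegative coefficients, both of degree $O(e)$ in $\beta_r,\nu(0)$ and the $\gamma_j^2$. The degrees add when such relations are chained. For a power of two $e\le d$, put $\nu_b=\nu(eb)$ and $Q_e=\nu_1\cdots\nu_e$. The main step is to prove
\begin{equation}\label{eq:step}
Q_e^{2r}\prec_eQ_e^{2r-2}.
\end{equation}

Put $N=2re$. Let $\xi\in\Sigma$, $\zeta\in\gamma_j\Sigma$ and $\lambda>0$, and put $q=\lambda^{-1}\xi^2+\lambda\zeta^2$. Then $q-2\xi\zeta$ is a square and $\xi\zeta\in\gamma_j\Sigma$. Also $\gamma_j\beta_j^N\le\gamma_j\beta_{j-1}^N$. Therefore
\[4\xi^2\zeta^2\beta_j^N\le2\xi\zeta q\,\beta_j^N\le2\xi\zeta q\,\beta_{j-1}^N\le q^2\beta_{j-1}^N.\]
After renaming $\lambda$, this gives
\begin{equation}\label{eq:amgm}
\xi^2\zeta^2\beta_j^N\le(\lambda^{-1}\xi^4+\lambda\zeta^4)\,\beta_{j-1}^N\qquad\text{for all }\lambda>0.
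\end{equation}

For integers $|a|\le e+1$ put
\[Y(a)=\nu_0^{|a|}\prod_{b=|a|}^e\nu_b,\qquad\Pi_j(a)=\gamma_j^{2(e+1+a)}Y(a)^2.\]
For $|a|\le e$ we can write $\Pi_j(a)=R\,\xi^2\zeta^2$ with $R\in\Sigma$, taking $(\xi,\zeta)$ to be $(\nu_a,\gamma_j\nu_0)$, $(1,\gamma_j)$ or $(\nu_0,\gamma_j\nu_{|a|})$ as $a$ is positive, zero or negative. Then $R\xi^4$ and $R\zeta^4$ equal $\Pi_j(a-1)$ and $\Pi_j(a+1)$, except that one of them may have a factor $\nu_{|a|}^2$ in place of $\nu_{|a|-1}^2$. By (ii) we have $\beta_0^e\nu_b\lesssim\beta_r^e\nu_{b-1}$. Together with $\beta_0\lesssim\beta_r$ this gives
\begin{equation}\label{eq:lower}
\beta_0^{2e}R\xi^4\lesssim\beta_r^{2e}\Pi_j(a-1),\qquad\beta_0^{2e}R\zeta^4\lesssim\beta_r^{2e}\Pi_j(a+1).
\end{equation}

On the cube $[-e-1,e+1]^r\cap\Z^r$ define $\Psi(a)=\beta_r^N\prod_j\Pi_j(a_j)$. At an interior point, apply \eqref{eq:amgm} for $j=r,\dots,1$, with $\lambda=1$ unless $j=1$, and then apply \eqref{eq:lower}. We get
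\[\Psi(a)\lesssim\sum_{\epsilon\in\{\pm1\}^r}\lambda^{\epsilon_1}\Psi(a+\epsilon),\]
with an implied constant independent of $\lambda$. Let $B$ be the sum of $\Psi$ over the boundary points. Let $T_k$ be its sum over the interior points with $a_1=k$, so that $T_{\pm(e+1)}=0$. For $|k|\le e$ there are constants $\kappa$ and $\kappa_\lambda$ with
\[T_k\le\kappa(\lambda T_{k+1}+\lambda^{-1}T_{k-1})+\kappa_\lambda B\qquad\text{for all }\lambda>0.\]
By induction on $k$, for each $\delta>0$ there is $\kappa'$ with $T_k\le\delta T_{k+1}+\kappa'B$. Indeed, take $\lambda=\delta/2\kappa$ and use the statement for $k-1$ with $\lambda/2\kappa$ in place of $\delta$. Descending from $T_{e+1}=0$ now gives $\Psi(0)\le T_0\lesssim B$. We have $Y(0)=\nu_0Q_e$ and $Y(\pm(e+1))=\nu_0^{e+1}$, and $Y(a)\lesssim Y(0)$ by (i). Every boundary point has a coordinate $\pm(e+1)$, so \eqref{eq:step} follows.

By (i) and (iii), $\nu(0)^3\nu(2eb)\lesssim\nu(e\lceil b/2\rceil)^4$, and so $Q_{2e}\prec_eQ_e^8$ for $2e\le d$. Using \eqref{eq:step} $7r$ times, we get $Q_{2e}^{2r}\prec_eQ_e^{16r}\prec_eQ_e^{2r}$. Chaining over $e=d/2,\dots,1$ gives $Q_d^{2r}\prec_d\nu(1)^{2r}$. Finally $2r\sum_{b=1}^ddb\ge d^3$, so (i) and (iii) give $\nu(d^3)\prec_dQ_d^{2r}$.
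\end{proof}

The next lemma is modelled on Stengle's example of slow convergence \cite{Ste}.

\begin{lemma}\label{cusp}
Let $\cC$ be an irreducible curve in the variety of $I$, with ideal $\fc=\langle b_1,b_2,\dots\rangle\subset A$ given by finitely many generators. Let $p\in\cC(\R)$ be an ordinary cusp with all $g_i(p)>0$, and let $t\in\R(\cC)$ be a local parameter of the normalization at $p$. Let $s_0,s_1,\psi\in A$ satisfy
\[s_0(p)\psi(p)\ne0,\qquad t^2=s_1/s_0\text{ on }\cC,\qquad s_1^3(s_0-s_1)\in M+\fc.\]
Then there are $C,c>0$ with the following property. If $N\ge2$ and $Y_0,\dots,Y_N\in\W_d$ satisfy $Y_0=\psi^e$ with $1\le e\le d$, and $s_0Y_{j+1}-s_1Y_j\in\sum_lb_l\W_d$ for $j<N$, then $\ell(Cd)\ge cN-d$.
\end{lemma}

\begin{proof}
Let $S(h)$ be the polynomial of degree $N$ with $S(\sin^2\theta)=\sin^2N\theta$. Then $N^2h-S-S^2/4$ is divisible by $h^2$, and it is nonnegative on $[0,1]$. Indeed, for $0\le N\theta\le\pi/2$ we have
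\[N^2\sin^2\theta\ge4\sin^2(N\theta/2)=2-2\sqrt{1-S}\ge S+S^2/4,\]
and for larger $\theta\le\pi/2$ we have $N^2\sin^2\theta\ge2$. By the Markov--Luk\'acs theorem, a polynomial of degree at most $2k$ that is nonnegative on $[0,1]$ is a square plus $h(1-h)$ times a square, with both terms of degree at most $2k$. Hence
\begin{equation}\label{eq:fejer}
1+N^2h=\alpha_1^2+\alpha_2^2+h^3(1-h)\alpha_3^2,\qquad\deg\alpha_1,\deg\alpha_2\le N,\quad\deg\alpha_3\le N-2.
\end{equation}

Write $\equiv$ for congruence modulo the span $\mathcal Z$ of the products $b_lyy'$ with $y,y'\in\W_{d+C}$, where $C$ is a large constant. We have $s_0Y_iY_{j+1}\equiv s_1Y_iY_j\equiv s_0Y_{i+1}Y_j$. So $Z_{i+j}=s_0Y_iY_j$ is well defined modulo $\mathcal Z$, and $s_0Z_{k+1}\equiv s_1Z_k$. Let $\hat\alpha_i$ be obtained from $\alpha_i$ by replacing $h^j$ with $Y_j$. Applying the linear map $h^k\mapsto s_0^5Z_k$ to \eqref{eq:fejer} gives
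\[s_0^5(s_0+N^2s_1)Y_0^2\;\equiv\;s_0^6(\hat\alpha_1^2+\hat\alpha_2^2)+s_0^2s_1^3(s_0-s_1)\hat\alpha_3^2\;\in\;M+\mathcal Z.\]
Since $\pm2b_lyy'\le\delta y^2+\delta^{-1}b_l^2y'^2$, there is $\tau$ of degree at most $d+C$ such that
\[f_\delta=s_0^5(s_0+N^2s_1)Y_0^2+\delta\tau+\delta^{-1}\tau\textstyle\sum_lb_l^2\;\in\;M\qquad\text{for all }\delta>0.\]
These elements have degree $O(d)$.

Let $f_\delta=\sum g_iy_{ij}^2$ be a representation of degree $m-d$. Fix a disc $|t|\le t_0$ around $p$ on the normalization, on which the $g_i$, $s_0$ and $\psi$ have no zeros and the coordinates have no poles. On it, consider the holomorphic vector $\mathbf y(t)$ with entries $\sqrt{g_i}\,y_{ij}/(Ns_0^3Y_0)$. Because $p$ is a cusp, $\mathbf y'(0)=0$. With $\epsilon=1/N$, we have $\mathbf y\cdot\mathbf y=\epsilon^2+t^2+\delta\chi(t)$, where $\chi$ is holomorphic and independent of $\delta$. For small enough $\delta$ it follows that
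\[|\mathbf y(t)|\le2|t+i\epsilon|\ \text{ for real }t,\qquad2\,\mathbf y(0)\cdot\mathbf y''(0)\ge1.\]

The rational functions $y_{ij}/(s_0^3Y_0)$ have poles bounded by $m$ times a fixed divisor. The maximum principle, applied with the Green's functions of the complement of the arc $[-t_0,t_0]$ in the compact Riemann surface of $\cC$, gives $|\mathbf y|\le\exp(Cm)$ on the disc. Now apply the maximum principle to $\mathbf y(t)/(t+i\epsilon)$ on the upper half-disc, where the semicircle has harmonic measure $O(|t|)$ at $t$. By symmetry we get $|\mathbf y(t)|\le2(|t|+\epsilon)\exp(Cm|t|)$ for $|t|\le t_0/2$. Cauchy's estimate on $|t|=t_0/2m$ gives $|\mathbf y''(0)|\le C(m+\epsilon m^2)$. Thus $1\le C(\epsilon m+\epsilon^2m^2)$, and $m\ge cN$.
\end{proof}

We now construct the input for these lemmas on $X$. Choose $\kappa\in A$ that is nonzero on $V$, vanishes on the other components, and satisfies $\kappa\,\OO(X^\circ)\subset A$, where functions are extended by zero. Choose a very ample divisor $H$ whose section ring is generated in degree one. After adding a principal divisor, we may assume that $H\le-\dv\kappa$ on $X^\circ$. Then the sections of $kH$ over $X^\circ$ lie in $A$ for all $k\ge1$.

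For a finite-dimensional space $Y$, let $[Y]$ be the sum of the squares of a basis. If $Y\subset Y'$, then $\lambda[Y']-[Y]$ is a sum of squares for large $\lambda$. In the same sense, $[YY']$ and $[Y][Y']$ bound each other.

Call a nonzero element $\gamma=g_iy^2\in F$ \textbf{isotropic} at a scheme point $\eta\in X$ if, for some $\mu\in\fm_\eta$, the element $\gamma(\mu^2-1)$ is a sum of terms $g_ly_l^2\in\gamma\OO_\eta$. The same then holds with any positive power of $\mu$, since $(\mu^{2k}-1)/(\mu^2-1)$ is a sum of squares.

\begin{lemma}\label{local}
For every component $E_j$ of $E$ there is $a_j\in\{0,1\}$ such that, at each point $\eta\in E_j$, some $g_i$ with $\ord_{E_j}g_i\equiv a_j\pmod 2$ is isotropic.
\end{lemma}

\begin{proof}
Fix a sum $\sum g_ly_l^2$ whose terms of least order along $E_j$ cancel to that order. Let $a_j$ be the parity of this order. Choose regular parameters $t_1,t_2,\dots$ at $\eta$ that include equations of the components of $G$ through $\eta$, with $t_1$ defining $E_j$. They define a lexicographic valuation $v$ that refines $\ord_{E_j}$ and has the same residue field as $\OO_\eta$. The terms of least $v$-value also cancel to that order. Keep only these terms, and replace each $y_l$ by a unit of $\OO_\eta$ times a Laurent monomial, with the same leading term. All terms are now unit multiples of one monomial, and the units add up to an element of $\fm_\eta$. Dividing by one $y_l^2$ shows that $g_i(\mu-1)$ is a sum of terms in $g_i\OO_\eta$, for some $i$ and $\mu\in\fm_\eta$. Finally, $\mu^2-1=2(\mu-1)+(\mu-1)^2$.
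\end{proof}

\begin{lemma}\label{chain}
Let $E\neq0$. After replacing $H$ by a multiple, there are $\beta_j$ and $\gamma_j$ as in Lemma \ref{diffusion} such that $\beta_0$ and $\beta_r$ are positive multiples of $\varphi^2[H^0(H-E)]$ and $\varphi^2[H^0(H)]$, for some $\varphi\in A$ that is nonzero on $V$.
\end{lemma}

\begin{proof}
Put $\fa_0=\OO_X(-E)$. If $\fa_{j-1}\ne\OO_X$, let $\eta$ be a generic point of its zero set, and let $\gamma_j$ be a generator that is isotropic at $\eta$. Passing to a power, we may assume that the corresponding $\mu$ lies in the stalk of $\fa_{j-1}$ at $\eta$. The ideal $\fa'=\{b\in\OO_X:b\mu\in\fa_{j-1}\}$ is trivial at $\eta$. So $\fa_j=\fa_{j-1}+\fa'$ strictly contains $\fa_{j-1}$, and after finitely many steps $\fa_r=\OO_X$.

Put $B_j=H^0(\fa_j(H))$. After replacing $H$ by a large multiple, $B_j=B_{j-1}+H^0(\fa'(H))$ at each step. For $b\in H^0(\fa'(H))$ we have $b\mu\in B_{j-1}$, and $\gamma_jb^2\le\gamma_j(b\mu)^2$ in the quadratic module generated by the $g_i$ in $F$. So $\gamma_j[B_j]\lesssim\gamma_j[B_{j-1}]$ there. Now clear denominators with one element $\varphi$ and rescale.
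\end{proof}

We use multiplier ideals $\J$ and the standard vanishing theorems \cite[Ch.~9]{L}. All constructions commute with extension of scalars to $\C$. Part (3) below is a version for global sections of the subadditivity theorem of \cite{DEL}, and it uses the same restriction to the diagonal.

\begin{lemma}\label{sheaves}
Suppose that {\rm(c)} fails on $X$. Then there are a component $E_1$ of $E$ and an integer $k_0\geq1$ with the following property. For every $T\ge1$ there are coherent subsheaves $\OO_X=\F_0\subset\dots\subset\F_T$ of $F$ such that:
\begin{enumerate}
\item[\rm(1)] $\F_t(-E)\subset\F_{t-1}$, and $\F_t=\OO_X(tE_1)$ at the generic point of $E_1$;
\item[\rm(2)] $H^i(\F_t(kH))=0$ for $i>0$ and $k\ge k_0-\dim X$;
\item[\rm(3)] $H^0(\F_{t+t'}(2k_0H))\subset H^0(\F_t(k_0H))\cdot H^0(\F_{t'}(k_0H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale a divisor violating (c) so that $0\le P\le E$, with coefficient $1$ on a component $E_1$. Let $P'$ be a $\Q$-divisor close to $P$ with the same properties. Then $P'+H/T$ is the sum of an ample $\Q$-divisor and a rational multiple of a linear system without fixed components. So $|eTP'+eH|$ has no fixed component for some $e\geq1$. Let $\fb$ be its base ideal multiplied by $\OO_X(-eT(E-P'))$. Then $\fb$ contains $\OO_X(-eTE)$, it is trivial at the generic point of $E_1$, and $\fb(eTE+eH)$ is globally generated. Put
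\[\F_t=\J(\fb^{t/eT})(tE).\]
The inclusions and (1) follow from $\OO_X(-eTE)\subset\fb\subset\OO_X$. Nadel vanishing gives (2), since $(k-t/T)H-K_X$ is ample for large $k$, uniformly in $t\le T$.

For (3), let $\pi:Y'\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $R$. Let $\mu:Y''\to Y'$ be a log resolution of $R$ and of the two pullbacks of $\fb$, chosen to be an isomorphism at the generic point of $R$. Let $R''$ be the strict transform of $R$, and let $B_1,B_2$ be the divisors defined by the pullbacks of $\fb$. Put
\begin{gather*}
\Xi=(tB_1+t'B_2)/eT,\qquad N=\mathrm{pr}_1^*(tE+k_0H)+\mathrm{pr}_2^*(t'E+k_0H),\\
\Lambda=\mu^*\pi^*N+K_{Y''/Y'}-\lfloor\Xi\rfloor-\mu^*R+R''.
\end{gather*}
Then $\Lambda-R''-K_{Y''}$ is the round-up of $\mu^*\big(\pi^*(N-K_{X\times X})-(\dim X)R\big)-\Xi$. This $\Q$-divisor is the sum of a nef divisor and the pullback of
\[\pi^*\big((k_0-t/T)\,\mathrm{pr}_1^*H+(k_0-t'/T)\,\mathrm{pr}_2^*H-K_{X\times X}\big)-(\dim X)R,\]
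which is ample for large $k_0$, uniformly in $t,t',T$. By Kawamata--Viehweg vanishing, $H^0(\Lambda)\to H^0(\Lambda|_{R''})$ is onto. By adjunction, $\Lambda|_{R''}=\mu^*\pi^*N|_{R''}+K_{R''/R}-\lfloor\Xi|_{R''}\rfloor$. As $R$ is a projective bundle over $X$, its sections are $H^0(\F_{t+t'}(2k_0H))$. On the other hand, $\Lambda\le\mu^*\pi^*N+K_{Y''/X\times X}-\lfloor\Xi\rfloor$. So the product formula for multiplier ideals puts $H^0(\Lambda)$ inside $H^0(\F_t(k_0H))\otimes H^0(\F_{t'}(k_0H))$, and restriction to the diagonal is multiplication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The degree of $f\in A$ is comparable to its largest pole order along the boundaries of the varieties $X$, up to an additive constant. Indeed, the section rings of the pullbacks of the hyperplane at infinity are finite modules over the homogeneous coordinate ring, and so is their graded submodule of elements of $A$.

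Suppose that the valuations of the divisors $D$ do not satisfy (b). Then on some $X$ there are $f_j\in A$ whose largest pole order $m_j$ along $E$ is at least $j$ times the larger of $1$ and the pole orders along $D$. The polar divisor of $f_j$ moves in a pencil without fixed components. After dividing by $m_j$, a subsequence converges to a divisor violating (c). So (c) implies (b).

If $v$ is compatible and $f=\sum g_iy_{ij}^2$ has degree at most $d$, then $-v(g_iy_{ij}^2)\le-v(f)=O(d)$. So (b) implies (a).

Now suppose that (c) fails on $X$. Let $d$ be a power of $2$, put $T=d^3$, and take the data of Lemmas \ref{chain} and \ref{sheaves}. Put $V_t=H^0(\F_t(k_0H))\subset A$ and $\nu(t)=[V_t]$. By (2) and Castelnuovo--Mumford regularity, $\F_t(k_0H)$ is globally generated and $H^0(\F_t((k_0+k)H))=H^0(kH)V_t$ for $k\geq0$. So (1) gives $H^0(H-E)V_t\subset H^0(H)V_{t-1}$, and (3) gives $V_0V_{t+t'}\subset V_tV_{t'}$. Thus Lemma \ref{diffusion} applies. The element $\omega$ does not depend on $d$, and $\nu(1)$ has bounded degree because $\F_1\subset\OO_X(E)$. Let $\psi_0^2$ be one of the squares in $\omega$ that is nonzero on $V$. Then
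\begin{equation}\label{eq:dom}
\psi_0^{Cd}\,H^0(\F_T(k_0H))\subset\W_{C'd}.
\end{equation}
The left side contains an element with a pole of order $d^3-O(d)$ along $E_1$. Since $L$ is increasing, $L(d)\ge cd^3$ for all large $d$. This completes the first part.

It remains to bound $\ell$ from below under the additional hypotheses. Choose a smooth real point $p$ of $V$ at which all $g_i>0$ and $\psi_0\ne0$. Take it off the other components, off the support of $H$, and in the locus where $X^\circ\to V$ is an isomorphism. Each of the countably many sheaves $\F_T$ is invertible outside a subset of $E$ of codimension at least two in $X$. Choose a nonreal point $q\in E_1(\C)$ outside all these subsets.

Let $u_1,u_2,\dots$ be local coordinates at $p$. Consider the sections of a large multiple of $H$ that vanish at $q$ and $\bar q$ and lie in $\langle u_2^2-u_1^3,u_3,u_4,\dots\rangle+\fm_p^4$ at $p$. By Bertini's theorem, $\dim X-1$ very general real such sections cut out a geometrically irreducible curve $\cC$ with an ordinary cusp at $p$ and no other singularity, along which every $\F_T$ is invertible. Let $\fc\subset A$ be the ideal of its image.

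By Riemann--Roch there is $t\in\R(\cC)$ with poles only at $q,\bar q$ and a simple zero at $p$ on the normalization. Scale it so that $|t|<1$ on $\cC(\R)$. The functions $h=t^2$ and $t^3$ are regular on the affine curve $\cC\setminus\{q,\bar q\}$, whose real locus is compact. By Schm\"udgen's theorem \cite{Sd}, a strictly positive function on a compact real affine variety is a sum of squares. So $h^3(1-h)$ is a sum of squares in $\OO_{\cC,p}$. Clearing denominators, we write $h=s_1/s_0$ with $s_0,s_1\in H^0(aH)$ for some $a$, such that $s_0(p)\ne0$ and $s_1^3(s_0-s_1)\in\Sigma+\fc$.

Resolve $\OO_\cC$ by sums of sheaves $\OO_X(-kH)$. The resolution stays exact after tensoring with $\F_T$, because $\F_T$ is invertible near $\cC$ and the resolution splits locally off $\cC$. By (2), there is $k_1$, independent of $T$, such that two things hold for all $k\ge k_1$. The restriction map $H^0(\F_T(kH))\to H^0(\F_T(kH)|_\cC)$ is onto. Its kernel is spanned by products of finitely many fixed elements of $\fc$ with sections of sheaves $\F_T(k'H)$, where $k_0\le k'\le k$.

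Fix $y_0\in H^0(k_1H)$ with $y_0(p)\ne0$. Near $\cC$ we have $\F_T\supset\OO_X(TE_1)$. So for $j\le N=\lfloor cT\rfloor$, the function $y_0h^j$ on $\cC$ lifts to some $y_j\in H^0(\F_T(k_1H))$. The elements $s_0y_{j+1}-s_1y_j$ vanish on $\cC$. Put $e=Cd$ as in \eqref{eq:dom}, $\psi=\psi_0y_0$ and $Y_j=\psi_0^ey_0^{e-1}y_j$. By \eqref{eq:dom}, these satisfy the hypotheses of Lemma \ref{cusp} with $O(d)$ in place of $d$. Hence $\ell(d)\ge cd^3$ for large $d$.
\end{proof}

\subsection*{Example: Every exponent is attained}

Let $k\ge2$ and $I=0$. Take the variables $x_1,z_1,\dots,x_{k-1},z_{k-1},x_k$, and put $z_k=0$. Let $M_k$ be generated by
\[z_j,\qquad z_j(x_j^2-1),\qquad f_j=1+2x_j^2-x_j^2(x_{j+1}^2+z_{j+1}^2)\qquad(1\le j<k).\]
In particular, $M_2=QM\big(z,\;z(x^2-1),\;1+2x^2-x^2y^2\big)\subset\R[x,y,z]$. All generators are positive at the point $p^*$ with $x_j=\sqrt5/2$ and $z_j=1/2$, so they form a PO-basis.

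\begin{prop}\label{sharp}
For $M_k$, both $\ell(d)$ and $L(d)$ are $\Theta(d^{3^{k-1}})$.
\end{prop}

\begin{proof}
Polynomials that are positive at $p^*$ form an anisotropic family. Let $w^{(j)}$ give weight $1$ to $x_j,z_j$ and weight $0$ to the other variables. The $w^{(1)}$-initial forms of the generators are positive at $p^*$, so $w^{(1)}\in\B_1$. Suppose that $w^{(j)}\in\B_j$ with $j<k$. Then the unit vectors $e_{x_j},e_{z_j}$ lie in $U_j$. Take $u=-e_{z_j}$. The odd sector consists of $z_j$ and $z_j(x_j^2-1)$, and for it we use the weight $w^{(j+1)}$. For the even sector we use $w^{(j+1)}-2e_{x_j}$, which turns $f_j$ into $1$ and $f_{j-1}$ into $1+2x_{j-1}^2$. All the initial forms are positive at $p^*$, so $w^{(j+1)}\in\B_{j+1}$. Theorem \ref{rounds} now gives the upper bound.

For the lower bound put $\rho_j=1+x_j^2+z_j^2$. Apply Lemma \ref{diffusion} with $r=2$, $\gamma_1=1$, $\gamma_2=z_j$ and
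\[\beta_0=6(1+x_j^2),\qquad\beta_1=2x_j^2\rho_{j+1},\qquad\beta_2=(1+x_j^2)\rho_{j+1},\qquad\nu(t)=\rho_{j+1}^t.\]
Here $\beta_0-\beta_1=2f_j+4$. We have $\omega\ge z_j^2$ and $\tau\lesssim(\rho_j\rho_{j+1})^{O(d)}$. Since $x_j^2\rho_{j+1}\lesssim\rho_j$, there are integers $C'\ge2C$ such that, for all powers of two $d$,
\[(x_jz_j)^{2Cd}\rho_{j+1}^{d^3}\lesssim\rho_j^{C'd}.\]
Let $d_1=d$ be large, and let $d_{j+1}$ be the largest power of two with $C'd_{j+1}\le d_j^3$. Put $\Omega_j=\prod_{i\le j}(x_iz_i)^{Cd_i}$. By induction $\Omega_j^2\rho_{j+1}^{d_j^3}\lesssim\rho_1^{C'd}$. So $\W_{2C'd}$ contains $\Omega_j$ times any polynomial in $x_{j+1},z_{j+1}$ of degree at most $d_j^3$.

Let $\cC$ be the curve $x_k=2t^2$, $z_1=\frac12+t^3$, with the other coordinates as at $p^*$. Put $s_0=1$, $s_1=x_k/2$ and $\psi=x_1z_1$. On $\cC$ we have $f_{k-1}=\frac72-\frac54x_k^2$, so $4-x_k^2$ and hence $1-s_1$ lie in $M_k+\fc$. Also $s_1^3=(z_1-\frac12)^2$ on $\cC$. The quotient $\Omega_{k-1}/\Omega_1$ takes a constant value $\lambda\neq0$ on $\cC$. Put $Y_0=\Omega_1$ and $Y_i=\lambda^{-1}\Omega_{k-1}s_1^i$ for $1\le i\le N=d_{k-1}^3$. Then $Y_{i+1}=s_1Y_i$ for $i\ge1$. The difference $Y_1-s_1Y_0$ is a linear combination of the elements
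\[s_1\Omega_{j-1}\big((x_jz_j)^{Cd_j}-(x_jz_j)^{Cd_j}(p^*)\big),\qquad2\le j<k.\]
These lie in $\sum_lb_l\W_{O(d)}$, because $2Cd_j\le d_{j-1}^3$. Since $N\ge cd^{3^{k-1}}$, Lemma \ref{cusp} gives the lower bound.
\end{proof}

The growth rate of $\ell$ does not depend on the choice of generators of $A$ or of $M$. So $M_2$ is stable, although it satisfies the hypothesis of Theorem \ref{vinzant} in no embedding. It also shows that the exponent $3$ in Theorem \ref{main} cannot be increased.

\section{Stability on surfaces}\label{sec:surfaces}

The last example has the smallest possible dimension among those covered by the second part of Theorem \ref{main}. We keep the notation of Section \ref{sec:linear}.

\begin{thm}\label{surface}
Suppose that $g_1,\dots,g_s$ form a PO-basis and that all components of the variety of $I$ are surfaces. Then $M$ is stable if and only if, for each component, the intersection matrix of the components of $E$ is negative definite. In that case $L(d)=O(d)$.
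\end{thm}

We use Fujita's vanishing theorem \cite[Thm.~1.4.35]{L}. It says that for a coherent sheaf $\F$ on a projective scheme, $\F(kH+N)$ has no higher cohomology for large $k$, uniformly in the nef divisor $N$. So a fixed surjection of sheaves stays surjective on sections after all such twists. Applied to the diagonal, this shows that multiplication maps between such twists of fixed line bundles are onto.

\begin{lemma}\label{nef}
Let $X$ be a surface and let $P\ne0$ be a nef effective divisor supported on $E$. After blowing up finitely many points of $E$, the following holds. For each $k_0\geq1$ there are $d$ and $\psi_0\in A$, nonzero on $V$, with $\psi_0H^0(TP+k_0H)\subset\W_d$ for all $T\ge0$.
\end{lemma}

\begin{proof}
Replace $E$ by the support of $P$, and put $Z=G-E$. By a \emph{germ} we mean a choice of an integer coefficient for each component of $E$, and for the branch of $Z$ at each point of $E\cap Z$. A germ is a divisor near each point of $E$, and it defines a line bundle on the scheme $P$.

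We first find a germ $\Gamma$ such that each stalk $\OO(\Gamma)_\eta$, for $\eta\in E$, is generated by an isotropic element. Give $E_j$ the coefficient $-a_j$ from Lemma \ref{local}. At a point of $E_j\cap Z$, give the branch the coefficient $-\ord_Zg_i$, for the $g_i$ provided by that lemma. Now consider a point $\eta\in E_1\cap E_2$, with local equations $t_1,t_2$. Up to units, the lemma gives isotropic elements $t_1^{a_1}t_2^{b_2}$ and $t_1^{b_1}t_2^{a_2}$ with $b_j\in\{a_j,a_j+1\}$. Either one of them generates $\OO(\Gamma)_\eta$, or together they generate $\fm_\eta\OO(\Gamma)_\eta$. In the second case we blow up $\eta$ and pull back this fractional ideal. At each point of the exceptional curve it is generated by one of the two elements, and that element is still isotropic. We pull back $P$ as well, and then choose $H$.

Put $\Gamma_i=\lfloor(\Gamma+\dv g_i)/2\rfloor$, so that $y\in\OO(\Gamma_i)_\eta$ exactly when $g_iy^2\in\OO(\Gamma)_\eta$. Let $\LL$ and $\LL_i$ be the line bundles on $P$ defined by $\Gamma$ and $\Gamma_i$. Multiplication by the $g_i$ gives a surjection $\bigoplus\LL_i^2\to\LL$.

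Let $N_k\subset H^0(\LL(2kH))$ be the cone of sums $\sum g_iy_{ij}^2$ with $y_{ij}\in H^0(\LL_i(kH))$. We claim that it is the whole space for large $k$. The spaces $N_k\cap-N_k$ form a graded module over $\bigoplus H^0(X,2kH)$, since that ring is spanned by squares. In large degrees they are therefore the sections of $\fa\LL(2kH)$ for an ideal $\fa\subset\OO_P$. Suppose that $\eta$ is a generic point of the zero set of $\fa$. Take an isotropic generator $\gamma$ at $\eta$, with $\mu\in\fa_\eta$. Multiply its defining relation by $b^2$, where $b$ is a section that clears denominators and does not vanish at $\eta$. This gives $\pm\gamma b^2\in N_k$, contradicting the choice of $\eta$. So $\fa=\OO_P$, proving the claim.

In particular $-\sum g_i[H^0(\LL_i(kH))]\in N_k$. Multiply this relation by $[H^0(P,\OO_P(mP+k'H))]$ for large $k'$, and rename $k+k'$ as $k$. By Fujita's theorem, for all large $k$ and all $m\ge0$ we obtain
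\begin{equation}\label{eq:rel}
\text{spanning families }(\bar y_{ij})_j\text{ of }H^0(\LL_i(mP+kH))\text{ with }\textstyle\sum g_i\bar y_{ij}^2=0.
\end{equation}

Choose divisors $\Gamma_i^+\ge\Gamma_i$ and $\Gamma^+\ge\Gamma$ by keeping the coefficients on $E$ and taking large coefficients on $Z$, such that $g_i\OO(2\Gamma_i^+)\subset\OO(\Gamma^+)$. For $0\le m\le j\le2m$ define coherent subsheaves of $F$ by
\[\Y_{i,m}=\OO(\Gamma_i+mP)+\OO(\Gamma_i^+),\qquad\G_j=\OO(\Gamma+jP)+\OO(\Gamma^++mP),\]
where the first summands are omitted off $E$. We have $g_i\Y_{i,m}\Y_{i,j-m}\subset\G_j$. For $m\ge1$ and $j>m$ we also have $\Y_{i,m}/\Y_{i,m-1}=\LL_i(mP)$ and $\G_j/\G_{j-1}=\LL(jP)$.

Fix a large $k$ and put $V_{i,m}=H^0(\Y_{i,m}(kH))$. By Fujita's theorem and induction on $m$, $H^1(\Y_{i,m}(kH))=0$. So $V_{i,m}$ maps onto $H^0(\LL_i(mP+kH))$ for $m\ge1$. It follows that $\sum_ig_iV_{i,m}V_{i,j-m}$ maps onto $H^0(\LL(jP+2kH))$ for $m<j\le2m$.

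Lift the families in \eqref{eq:rel} and add bases of the $V_{i,m-1}$. We get spanning families $(y_{ij})_j$ of $V_{i,m}$ such that $\theta=\sum g_iy_{ij}^2$ is a section of $\G_{2m-1}(2kH)$. Descending from $j=2m-1$ to $j=m+1$ shows that
\[\theta\in\textstyle\sum_ig_iV_{i,m}V_{i,m-1}+H^0(\Gamma^++mP+2kH).\]
Fix a divisor $\Gamma^-$ supported on $G$ with $\Gamma^-\le\Gamma_0$ and $\Gamma^-\le\Gamma_0^+$. Then $H^0(\Gamma^-+mP+kH)\subset V_{0,m}$. For large $k$, the last summand above therefore lies in $V_{0,m}U$, where $U=H^0(\Gamma^+-\Gamma^-+kH)$.

All these spaces have poles on $X^\circ$ bounded by one divisor, so one common factor moves them into $A$. Using $2yy'\le\delta y^2+\delta^{-1}y'^2$ with small $\delta$ and absorbing $\theta/2$, we get
\[\textstyle\sum_ig_i[V_{i,m}]\;\lesssim\;\sum_ig_i[V_{i,m-1}]+[U].\]
By induction all $V_{0,m}$, times the common factor, lie in one $\W_d$. Finally, for large $k$ a nonzero section of $\Gamma^-+(k-k_0)H$ multiplies $H^0(mP+k_0H)$ into $V_{0,m}$.
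\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
On a surface the movable cone is the nef cone, and nef divisors have nonnegative self-intersection. So negative definiteness implies (c), and hence $L(d)=O(d)$.

Suppose that the matrix is not negative definite. Its off-diagonal entries are nonnegative, so the Perron--Frobenius theorem gives a nonzero effective $P$ supported on $E$ with $P\cdot E_j\ge0$ for all $j$. These conditions are rational, so we may take $P$ integral, and it is nef. Now repeat the last part of the proof of Theorem \ref{main} with $\F_T=\OO_X(TP)$ and with $E_1$ a component of $P$. Fujita's theorem replaces (2), and Lemma \ref{nef} replaces \eqref{eq:dom}, with $e=1$. Lemma \ref{cusp} then applies with fixed $d$ and arbitrarily large $N$. So $\ell(Cd)=\infty$.
\end{proof}

\subsection*{Example: A quartic surface}

Let $s=0$ and $I=\langle(x^2+y^2-z^2)(x^2+2y^2+3z^2)+f\rangle$, where $f$ is a general polynomial of degree three. For every positive $w$, the initial form of the generator has a sum of squares of variables as a factor. So $\In_w(I)$ is not real radical and Theorem \ref{vinzant} does not apply. The projective closure is smooth, and its boundary consists of a conic $D$ with real points and a conic $E$ without. Since $D+E$ is a plane section, $E^2=2-4=-2$. Thus sums of squares modulo $I$ have a linear degree bound.

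\section{Connections to earlier criteria}\label{sec:previous}

Powers and Scheiderer \cite[Thm.~2.14]{PS} prove stability when the semialgebraic set is Zariski dense in every boundary component of a normal completion. As explained in \cite[\S4]{V}, Theorem \ref{vinzant} is an algebraic counterpart of this. Both concern the situation in which every boundary divisor of some completion is compatible. Condition (c) allows incompatible divisors, provided that they form an exceptional family in the sense of Boucksom \cite{B}.

The closest earlier work is that of Plaumann and Scheiderer \cite[\S5]{PlS}. They prove stability for sets with a suitable toric completion and no nonconstant bounded polynomial. For surfaces they give a sufficient condition in terms of the intersection matrix at infinity, which is the model for the easy direction of Theorem \ref{surface}. Mondal and Netzer \cite{MN} showed that the absence of bounded polynomials does not in general control the degrees of polynomials of bounded growth. The necessity statements and the cubic gap in Theorems \ref{main} and \ref{surface} appear to be new, as do the stable modules of Proposition \ref{sharp} with no linear bound.

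Sorting generators by parity is the classical device of residue forms, used for quadratic modules in \cite{JP} and for stability in \cite{N}, where all sectors share one weight. The role of midpoint convexity in Theorem \ref{rounds} and Lemma \ref{diffusion} is related to the description of tropicalized pseudo-moment cones in \cite{BRSVY}.

We do not have a necessary and sufficient condition for stability itself in dimension three or more. There, Theorem \ref{main} settles the linear case, and Proposition \ref{sharp} shows that its condition does not cover all stable modules. We do not know whether every stable module generated by a PO-basis has a polynomial degree bound.

\end{document}
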